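\documentclass{amsart}
\usepackage{amsfonts,amscd,amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[The Real Fourier--Mukai isomorphism]{A short proof of the Real Fourier--Mukai isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baraglia proved that the Fourier--Mukai transform between the twisted $KR$-theories of Real $T$-dual torus bundles is an isomorphism. His proof classifies the indecomposable Real affine tori with gerbes and computes the $KR$-theory of each. We give a short proof of the same theorem which needs no classification and no calculation of the $KR$-theory of a Real torus. Multiplying the base by the $2$-sphere with its antipodal map reduces the theorem to the case of a free involution, and this case reduces to the complex $K$-theory of a single torus.
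\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e line bundle on the product of a torus and its dual is the kernel of an integral transform, which identifies the complex $K$-theories of the two tori. This is the topological version of Mukai's duality for abelian varieties \cite{muk}. Topological $T$-duality \cite{bem,bs,brs,bar1} carries it over to torus bundles equipped with gerbes, where it identifies twisted $K$-theory groups. For orientifolds the spaces carry involutions and the appropriate theory is Atiyah's $KR$-theory \cite{at}. Dualities of twisted $KR$-groups for circles and $2$-tori were studied in \cite{ddr,ros}, and the general case was settled by Baraglia \cite{bar}.

The setting is as follows, with full definitions given in Section \ref{sec:rtd}. We have Real affine torus bundles $X, \widehat{X}$ of rank $n$ over a base $B$, carrying affine graded Real gerbes $\mathcal{G}, \widehat{\mathcal{G}}$. Write $p, \widehat{p}$ for the projections from $C = X \times_B \widehat{X}$ to $X, \widehat{X}$. A Real $T$-duality is an isomorphism $\gamma : p^*\mathcal{G} \to \widehat{p}^{\,*}\widehat{\mathcal{G}}$ with the {\em Poincar\'e property}, which says that on each fibre $\gamma$ is given by a Poincar\'e line bundle. Let $V$ be the vertical tangent bundle of $X$ and $L(V)$ its lifting gerbe. The purpose of this paper is to give a simpler proof of the main theorem of \cite{bar}, which appears there as Theorems 1.2 and 5.1.

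\begin{theorem}[Baraglia]\label{thm:main}
Let $B$ be a compact smooth manifold with a smooth involution. Let $(X , \mathcal{G})$, $(\widehat{X} , \widehat{\mathcal{G}})$ be Real $T$-dual over $B$ and let $\gamma : p^*\mathcal{G} \to \widehat{p}^{\,*}\widehat{\mathcal{G}}$ be any isomorphism with the Poincar\'e property. Then the Real Fourier--Mukai transform
\[
\Phi = \widehat{p}_* \circ \gamma \circ p^* : KR^j(X , \mathcal{G} \otimes L(V)) \to KR^{j-n}(\widehat{X} , \widehat{\mathcal{G}})
\]
is an isomorphism for every $j$.
\end{theorem}

The difficulty in the proof of \cite{bar} comes from the fixed points of the involution on $B$. The fibre over a fixed point is a Real torus, whose twisted $KR$-theory can have torsion. To deal with it, the torus, the gerbe and the transform are factored into indecomposable pieces, the pieces are sorted into five types, and each type is treated by a separate calculation.

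Our proof removes the fixed points at the outset. Let $S$ be the $2$-sphere with the antipodal involution. Because $KO^{-3}(pt) = 0$, the $KR$-theory of $X$ is both a subgroup and, with a degree shift, a quotient of the $KR$-theory of $X \times S$. The same holds for $\widehat{X}$. If the transform over $B \times S$ is bijective, then the subgroups show that $\Phi$ is injective and the quotients show that it is surjective. But the involution on $B \times S$ is free. Induction over the simplices of a triangulation therefore leaves only the complex Fourier--Mukai transform of one torus, which is computed with the Chern character.

The ingredients are classical, and our contribution is to combine them for this problem. The exact sequence for $X \times S$ is due to Atiyah \cite[\S 3]{at} in the untwisted case. Its use to pass from complex to real $K$-theory is the idea behind Karoubi's descent theorem \cite{kar}, by which Baum and Karoubi deduced the real Baum--Connes conjecture from the complex one \cite{bk}; see also Schick \cite{sch}. Rosenberg \cite{ros} in turn explained the $T$-dualities of circle and $2$-torus orientifolds by real Baum--Connes isomorphisms. The reduction to a single fibre follows the proofs of complex $T$-duality in \cite{bs,brs,bar1}. None of these theorems is assumed here, and neither is any result proved in \cite{bar}. We use only the standard properties of twisted $KR$-theory listed in Section \ref{sec:tkr} and the Chern character. The existence of Real $T$-duals, a separate theorem of \cite{bar}, is not needed and is not reproved.

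\subsection{Structure of the paper}

Section \ref{sec:tkr} collects the facts about twisted $KR$-theory that we use and Section \ref{sec:rtd} recalls the definition of Real $T$-duality. Theorem \ref{thm:main} is proved in Section \ref{sec:rfmt}. We pass to a free involution in Section \ref{sec:free}, then to a single torus in Section \ref{sec:red}, and we treat the torus in Section \ref{sec:tor}.

\section{Twisted $KR$-theory}\label{sec:tkr}

A {\em Real space} will be a locally compact, locally contractible, metrisable space with an involution $\sigma$. Maps between Real spaces are equivariant and subspaces are invariant. For a graded Real gerbe $\mathcal{G}$ on $Y$, we write $KR^*_c(Y , \mathcal{G})$ for twisted $KR$-theory with compact supports, dropping the subscript when $Y$ is compact. Pullbacks of gerbes are usually left out of the notation. An orthogonal vector bundle $N$ with a lift of $\sigma$ has a lifting gerbe $L(N)$, associated to the graded extension $Pin^c(m) \to O(m)$, and $L(N \oplus N') \cong L(N) \otimes L(N')$ canonically.

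The following properties are standard. See \cite{at} for the untwisted theory, \cite{fht} for the twisted complex theory and \cite{fok,gom,hmsv} for the twisted Real theory.

\begin{itemize}
\item[(K1)] {\em Exactness and homotopy.} A proper map induces a pullback, an open embedding $e$ induces an extension by zero $e_*$, and an isomorphism of gerbes induces an isomorphism. Equivariant homotopy equivalences of compact spaces induce isomorphisms. A closed subspace $A \subseteq Y$ gives a long exact sequence
\[
\cdots \to KR^j_c(Y \setminus A , \mathcal{G}) \to KR^j_c(Y , \mathcal{G}) \to KR^j_c(A , \mathcal{G}) \to \cdots .
\]
It is natural for isomorphisms of gerbes, and for proper maps and open embeddings $f : Y' \to Y$, taking $A' = f^{-1}(A)$.

\item[(K2)] {\em Products.} Classes $x \in KR^j_c(Y , \mathcal{G})$ and $y \in KR^k_c(Y')$ have an external product $x \times y \in KR_c^{j+k}(Y \times Y' , \mathcal{G})$. It is bilinear and is natural for the three kinds of map in (K1).

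\item[(K3)] {\em Thom isomorphism.} If $N \to Y$ is an orthogonal bundle of rank $m$ with a lift of $\sigma$, then multiplication by the Thom class is an isomorphism
\[
\tau_N : KR^j_c(Y , \mathcal{G}) \to KR^{j+m}_c(N , \mathcal{G} \otimes L(N)).
\]
It commutes with proper pullbacks and, up to sign, with the long exact sequences of (K1) and the products of (K2).

\item[(K4)] {\em Periodicity.} Let $W$ be $\mathbb{R}^3$ with the involution $-1$. There is a class $\beta \in KR^{-3}_c(W)$ such that $x \mapsto x \times \beta$ is an isomorphism $KR^j_c(Y , \mathcal{G}) \to KR^{j-3}_c(Y \times W , \mathcal{G})$. This is $(1,1)$-periodicity applied three times. Also $KR^{-3}(pt) = KO^{-3}(pt) = 0$.

\item[(K5)] {\em Trivial double covers.} If $Y = Y_0 \sqcup \sigma(Y_0)$ is a topological disjoint union, then restriction to $Y_0$ is an isomorphism $KR^*_c(Y , \mathcal{G}) \cong K^*_c(Y_0 , \mathcal{G})$. It takes the maps in (K1) and (K3) to their counterparts in complex $K$-theory.
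\end{itemize}

Here and below, signs depend only on degrees and ranks.

We also recall the Pontryagin--Thom description of the pushforward. Let $f : C \to Y$ be a smooth equivariant fibre bundle of compact manifolds, with closed $n$-dimensional fibres and vertical tangent bundle $V$. Choose an equivariant embedding $\iota$ of $C$ in an orthogonal representation $E$ of $\mathbb{Z}_2$. Let $N \to C$ be the orthogonal complement of $d\iota(V)$ in $C \times E$, so that $L(V) \otimes L(N) \cong L(E)$. The map $(c,v) \mapsto (f(c) , \iota(c) + v)$ is an open embedding on a small open disc bundle in $N$. After rescaling, it gives an open embedding $e : N \to Y \times E$ which commutes with the projections to $Y$. For a graded Real gerbe $\mathcal{H}$ on $Y$, the pushforward is
\begin{equation}\label{equ:push}
f_* = \tau_E^{-1} \circ e_* \circ \tau_N : KR^j(C , \mathcal{H} \otimes L(V)) \to KR^{j-n}(Y , \mathcal{H}).
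\end{equation}
This is the usual construction (compare \cite{cw,fht}). If the pushforward is defined by Poincar\'e duality, as in \cite{hmsv} and \cite[\S 3]{bar}, then (\ref{equ:push}) is obtained by factoring $f$ as the embedding $(f , \iota)$ followed by the projection $Y \times E \to Y$.

\section{Real $T$-duality}\label{sec:rtd}

The definitions in this section are those of \cite[\S 4]{bar}. Let $B$ be a compact smooth manifold with a smooth involution. A {\em Real affine torus bundle} $X \to B$ is a torus bundle with affine transition functions, together with a fibrewise affine involution covering the one on $B$. As usual, we take the bundle and its involution to be smooth when forming pushforwards. A graded Real gerbe on $X$ is {\em affine} if it can be represented on an open cover pulled back from $B$ by trivial graded line bundles, with multiplication given by fibrewise affine functions. Each fibre lies in one member of such a cover. Hence an affine gerbe is trivial on each fibre as a graded complex gerbe, and this is the only consequence of the definition that we need.

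Let $X, \widehat{X}$ be Real affine torus bundles of rank $n$ over $B$ with affine gerbes $\mathcal{G}, \widehat{\mathcal{G}}$, and let $\gamma : p^*\mathcal{G} \to \widehat{p}^{\,*}\widehat{\mathcal{G}}$ be an isomorphism of graded Real gerbes on $C = X \times_B \widehat{X}$. Let $T, \widehat{T}$ be the fibres over a point $b \in B$. Once $\mathcal{G}|_T$ and $\widehat{\mathcal{G}}|_{\widehat{T}}$ are trivialised as graded complex gerbes, $\gamma$ restricts to a graded line bundle $P$ on $T \times \widehat{T}$. Changing the trivialisations tensors $P$ by arbitrary graded line bundles pulled back from the two factors. So the K\"unneth component
\[
\delta_b \in H^1(T ; \mathbb{Z}) \otimes H^1(\widehat{T} ; \mathbb{Z}) = \mathrm{Hom}\big( H_1(\widehat{T} ; \mathbb{Z}) , H^1(T ; \mathbb{Z}) \big)
\]
of $c_1(P)$ does not depend on them. One says that $\gamma$ has the {\em Poincar\'e property} if $\delta_b$ is an isomorphism for all $b$. The pairs $(X , \mathcal{G})$ and $(\widehat{X} , \widehat{\mathcal{G}})$ are {\em Real $T$-dual} if such a $\gamma$ exists.

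\section{The Real Fourier--Mukai transform}\label{sec:rfmt}

Fix data as in Theorem \ref{thm:main}. The vertical tangent bundle of $\widehat{p} : C \to \widehat{X}$ is $p^*V$. Choose $E, N, e$ for $\widehat{p}$ as in (\ref{equ:push}). This gives a diagram
\begin{equation}\label{equ:spaces}
X \xleftarrow{\ p\ } C \longleftarrow N \xrightarrow{\ e\ } \widehat{X} \times E \longrightarrow \widehat{X}
\end{equation}
of Real spaces over $B$, in which $p$ is proper, $e$ is an open embedding and the other two maps are vector bundle projections.

Let $Z$ be a Real space with a map to $B$. We pull back (\ref{equ:spaces}), the gerbes and $\gamma$ to $Z$, writing $X_Z = X \times_B Z$ and so on. Set
\[
h^j(Z) = KR^j_c(X_Z , \mathcal{G} \otimes L(V)), \qquad \widehat{h}^j(Z) = KR^{j-n}_c(\widehat{X}_Z , \widehat{\mathcal{G}})
\]
and define
\begin{equation}\label{equ:phi}
\Phi_Z = \tau_E^{-1} \circ e_* \circ \tau_N \circ \gamma \circ p^* : h^j(Z) \to \widehat{h}^j(Z).
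\end{equation}
We call $Z$ {\em good} if $\Phi_Z$ is an isomorphism in every degree. Since $\Phi_B = \Phi$, we have to show that $B$ is good.

\begin{lemma}\label{lem:nat}
The maps $\Phi_Z$ commute with pullback along proper maps $Z' \to Z$ over $B$. Moreover:
\begin{itemize}
\item[(1)] If $A \subseteq Z$ is closed, then $\Phi_{Z \setminus A}, \Phi_Z, \Phi_A$ commute up to sign with the maps in the long exact sequences for $h$ and $\widehat{h}$. In particular, if two of $Z \setminus A$, $Z$, $A$ are good, then so is the third.
\item[(2)] If $x \in h^*(Z)$ and $y \in KR^*_c(Y)$, then $\Phi_{Z \times Y}(x \times y) = \pm \Phi_Z(x) \times y$.
\end{itemize}
\end{lemma}
\begin{proof}
It is enough to check the commutation statements for each of the five factors in (\ref{equ:phi}). For (1), we use in each space of (\ref{equ:spaces}) the closed subspace lying over $A$. These subspaces are preimages of one another, since the maps in (\ref{equ:spaces}) are maps over the base. The statements then hold for $p^*$, $\gamma$ and $e_*$ by (K1) and (K2), and for $\tau_N$ and $\tau_E^{-1}$ by (K3). The last assertion of (1) is the five lemma.
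\end{proof}

\subsection{Reduction to a free involution}\label{sec:free}

Let $D$ be the closed unit ball in $W$ and let $S = \partial D$, so that $S$ is the $2$-sphere with the antipodal involution.

\begin{lemma}\label{lem:free}
If $B \times S$ is good, then $B$ is good.
\end{lemma}
\begin{proof}
Identify $D \setminus S$ with $W$ and let $i : W \to D$ be the inclusion. The closed subspace $B \times S \subset B \times D$ gives an exact sequence
\[
\cdots \to h^j(B \times W) \xrightarrow{\ i_*\ } h^j(B \times D) \to h^j(B \times S) \to h^{j+1}(B \times W) \xrightarrow{\ i_*\ } \cdots .
\]
By (K4), every class in $h^*(B \times W)$ has the form $x \times \beta$. Its image under $i_*$ is $x \times i_*\beta$, which vanishes because
\[
i_*\beta \in KR^{-3}(D) \cong KR^{-3}(pt) = 0.
\]
So the sequence breaks into short exact sequences. We have $h^j(B) \cong h^j(B \times D)$ by pullback, and $h^{j+4}(B) \cong h^{j+1}(B \times W)$ by multiplication with $\beta$. All of this applies equally to $\widehat{h}$. By Lemma \ref{lem:nat} we obtain a diagram with exact rows, commutative up to sign:
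\[
\xymatrix{
0 \ar[r] & h^j(B) \ar[r] \ar[d]^-{\Phi_B} & h^j(B \times S) \ar[r] \ar[d]^-{\Phi_{B \times S}} & h^{j+4}(B) \ar[r] \ar[d]^-{\Phi_B} & 0 \\
0 \ar[r] & \widehat{h}^j(B) \ar[r] & \widehat{h}^j(B \times S) \ar[r] & \widehat{h}^{j+4}(B) \ar[r] & 0.
}
\]
The middle vertical map is bijective, so the left one is injective and the right one is surjective. As $j$ is arbitrary, $\Phi_B$ is bijective in every degree.
\end{proof}

\subsection{Reduction to a single torus}\label{sec:red}

\begin{lemma}\label{lem:cells}
If every orbit $\{ z , \sigma(z) \} \subset B \times S$ is good, then $B \times S$ is good.
\end{lemma}
\begin{proof}
The involution on $B \times S$ is free, so the quotient $Q$ is a compact smooth manifold. Triangulate $Q$, and call a subset of $Q$ good if its preimage in $B \times S$ is good.

The preimage of a closed simplex $\Delta$ consists of two copies of $\Delta$ exchanged by $\sigma$, and both torus bundles are trivial over each copy. Restriction to an orbit is therefore an isomorphism on $h^*$ and on $\widehat{h}^*$, by homotopy invariance. Hence $\Delta$ is good.

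We show that every subcomplex $K \subseteq Q$ is good, by induction on its total number of simplices. The empty complex is good. If $K$ is non-empty, let $\Delta$ be a simplex of $K$ of maximal dimension. Then $\Delta^\circ = \Delta \setminus \partial \Delta$ is open in $K$, and the subcomplexes $\partial \Delta$ and $K \setminus \Delta^\circ$ are good by induction. Lemma \ref{lem:nat}(1) applied to $\partial \Delta \subset \Delta$ shows that $\Delta^\circ$ is good. Applied to $K \setminus \Delta^\circ \subset K$, it then shows that $K$ is good.
\end{proof}

\subsection{The torus calculation}\label{sec:tor}

\begin{lemma}\label{lem:torus}
Every orbit $Z = \{ z , \sigma(z) \} \subset B \times S$ is good.
\end{lemma}
\begin{proof}
Let $b \in B$ be the image of $z$ and let $T, \widehat{T}$ be the fibres over $b$. Trivialise $\mathcal{G}|_T$ and $\widehat{\mathcal{G}}|_{\widehat{T}}$ as graded complex gerbes, and trivialise $L(V)|_T$ by a translation invariant framing of $T$. Since $z \neq \sigma(z)$, property (K5) identifies $\Phi_Z$ with the map
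\[
F : K^*(T) \to K^{*-n}(\widehat{T}), \qquad F(a) = \widehat{p}_*( P \otimes p^*a )
\]
in complex $K$-theory. Here $P$ is the graded line bundle of Section \ref{sec:rtd} and $\widehat{p}_*$ is the pushforward along the framed manifold $T$. We may choose the trivialisations so that $P$ is even and $c_1(P) = \delta_b$. Take a basis $x_1 , \dots , x_n$ of $H^1(T ; \mathbb{Z})$ and write $\delta_b = \sum_i x_i y_i$. The Poincar\'e property says that $y_1 , \dots , y_n$ is a basis of $H^1(\widehat{T} ; \mathbb{Z})$.

The Chern character maps $K^0 \oplus K^1$ of a torus isomorphically onto its integral cohomology. Indeed this is true for the circle, and hence for all tori by the K\"unneth formula. A framed manifold has Todd class $1$, so the Riemann--Roch theorem \cite{ah} gives
\[
\mathrm{ch}\, F(a) = \pm \int_T \mathrm{ch}(a)\, e^{\delta_b} = \pm \int_T \mathrm{ch}(a) \prod_{i=1}^n (1 + x_i y_i).
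\]
For $I \subseteq \{ 1 , \dots , n \}$ let $x_I = \prod_{i \in I} x_i$ and $y_I = \prod_{i \in I} y_i$. The last product expands as $\sum_J \pm x_J y_J$. The integral $\int_T x_I x_J$ is $\pm 1$ if $J$ is the complement $I^c$ of $I$, and is zero otherwise. Thus, under the Chern character, $F$ sends $x_I$ to $\pm y_{I^c}$. It takes a basis of $H^*(T ; \mathbb{Z})$ bijectively to a basis of $H^*(\widehat{T} ; \mathbb{Z})$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:torus} and \ref{lem:cells}, $B \times S$ is good. By Lemma \ref{lem:free}, $B$ is good.
\end{proof}

\begin{remark}
The Poincar\'e property and the fact that the fibres are tori enter only in Lemma \ref{lem:torus}. The rest of the argument applies to any two smooth equivariant fibre bundles over $B$ with closed fibres, any graded Real gerbes on them and any isomorphism $\gamma$. It shows that $\widehat{p}_* \circ \gamma \circ p^*$ is an isomorphism in twisted $KR$-theory whenever it is an isomorphism in the twisted complex $K$-theory of each fibre.
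\end{remark}

\end{document}
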